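\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ler}{\mathcal{P}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\yin}{y^{\mathrm{in}}}

\title{A short construction of the three-dimensional\\
magnetohydrodynamics system forced by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yamazaki proved that the solutions of the three-dimensional
magnetohydrodynamics system with mollified space-time white noise converge up
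to an explosion time. We give a short, self-contained proof, for any constant
correlation between the two noises. It needs no commutator estimate, no
renormalization constant and no Wiener chaos expansion. The critical products
are time integrals whose integrands are classically defined and miss
integrability by an arbitrarily small power. Any polynomial gain on individual
Fourier coefficients therefore suffices. A second moment computation gives this
gain for one random operator. That operator closes the fixed point and, through
the Gaussian Poincar\'e inequality, also controls the quartic terms.
\end{abstract}

\tableofcontents

\section{Introduction}

A fluid equation forced by space-time white noise (STWN) has solutions that are
only distributions, so its quadratic terms have no classical meaning. Such
models are nevertheless used in physics; see \cite{CT92} for the
magnetohydrodynamics (MHD) system. The mathematical task is to smooth the noise
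and to show that the solutions converge when the smoothing is removed.

We first fix notation. The torus $\T^3=(\mathbb R/2\pi\mathbb Z)^3$ carries its
normalized measure, $e_k(x)\triangleq e^{ik\cdot x}$, and
$\jb k\triangleq(1+|k|^2)^{1/2}$. Time is written as a subscript. With
$(\Delta_j)_{j\ge-1}$ the Littlewood--Paley blocks and $q\in\{2,\infty\}$, the
Besov space $\C^\beta_q=B^\beta_{q,\infty}$ has the norm
\[
\nm\phi_{\beta,q}\triangleq\sup_{j\ge-1}2^{j\beta}\nm{\Delta_j\phi}_{L^q}.
\]
We omit $q$ when $q=\infty$. We use freely that
$\nm\phi_{-\beta,q}\lesssim\nm\phi_{L^q}\lesssim\nm\phi_{\beta,q}$ for
$\beta>0$, and that
\begin{equation}\label{coef}
|\hat\phi(k)|\lesssim\jb k\,\nm\phi_{-1,q}.
\end{equation}

Let $\Ler$ be the Leray projection. In the normalization of \cite{Y23}, the MHD
system for the velocity $u$ and the magnetic field $b$ is
\begin{equation}\label{mhd}
\begin{aligned}
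\partial_tu-\Delta u&=-\tfrac12\Ler\operatorname{div}(u\otimes u-b\otimes b)+\Ler\xi^u,\\
\partial_tb-\Delta b&=-\tfrac12\Ler\operatorname{div}(b\otimes u-u\otimes b)+\Ler\xi^b.
\end{aligned}
\end{equation}
We write $y=(u,b)$ and impose $y_0=\Ler\yin$. The noise is
$\xi=(\xi^u,\xi^b)=\Sigma\zeta$, where $\zeta$ consists of six independent
STWNs and $\Sigma$ is any real $6\times6$ matrix. Its zero Fourier mode may be
kept or deleted. For a smooth, radial, compactly supported $f$ with $f(0)=1$,
put $\xi^\epsilon\triangleq f(\epsilon D)\xi$. Let $y^\epsilon$ be the classical
maximal solution of \eqref{mhd} with noise $\xi^\epsilon$, and $T^\epsilon$ its
lifetime; the definition is recalled in Section \ref{sec:dec}.

For the two-dimensional Navier--Stokes equations, Da Prato and Debussche
\cite{DD02} showed that it is enough to subtract the solution $X$ of the linear
equation. In three dimensions $X$ has regularity just below $-\frac12$. However
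many explicit terms are subtracted, the remainder has regularity just below
$\frac12$, so its product with $X$ stays undefined. Zhu and Zhu \cite{ZZ15}
resolved this twice, with regularity structures \cite{H14} and with
paracontrolled distributions \cite{GIP15}. Yamazaki \cite{Y23} carried out the
paracontrolled construction for \eqref{mhd}; see \cite{Y20,Y21} for further
work on this system. General theories now cover large classes of singular
equations (e.g., \cite{HS24,BM26}), at the price of considerable machinery. For
the scalar $\Phi^4_3$ equation, Jagannath and Perkowski \cite{JP23} found a short
construction by an exponential transform, taking the stochastic estimates as
known. We know of no such transform for a system with a Leray projection.

From paradifferential calculus we need only the two-term form of Bony's
decomposition (see \cite[Chapter 2]{BCD11}). With
$S_j\triangleq\sum_{i\le j-2}\Delta_i$, it reads
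\[
\phi\psi=\phi\prec\psi+\phi\succeq\psi,\qquad
\phi\prec\psi\triangleq\sum_jS_j\phi\,\Delta_j\psi,\qquad
\phi\succeq\psi\triangleq\sum_j(\phi-S_j\phi)\,\Delta_j\psi .
\]

\begin{lemma}\label{prod}
Let $0<\beta<\gamma$ and $q\in\{2,\infty\}$. Then
\begin{enumerate}
\item $\nm{\phi\prec\psi}_{-\beta,q}\lesssim\nm\phi_{L^q}\nm\psi_{-\beta}$;
\item $\nm{\phi\succeq\psi}_{L^q}\lesssim\nm\phi_{\gamma,q}\nm\psi_{-\beta}$ and
$\nm{\phi\succeq\psi}_{L^q}\lesssim\nm\phi_{L^\infty}\nm\psi_{\gamma,q}$;
\item $\nm{\phi\psi}_{-\beta,q}\lesssim\nm\phi_{\gamma,q}\nm\psi_{-\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum of $S_j\phi\,\Delta_j\psi$ lies in an annulus of size $2^j$, which
gives (1). For (2), apply H\"older's inequality to each term, with
$\nm{\phi-S_j\phi}_{L^q}\lesssim2^{-j\gamma}\nm\phi_{\gamma,q}$ or
$\nm{\phi-S_j\phi}_{L^\infty}\lesssim\nm\phi_{L^\infty}$, and sum the geometric
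series. Adding (1) and (2) gives (3).
\end{proof}

Our purpose is to give a simple proof of the main theorem of \cite{Y23}, in the
following form.

\begin{theorem}\label{main}
Let $z\in(\frac12,1)$ and $\yin\in\C^{-z}$. There are a random time
$\tau\in(0,\infty]$ and a process $y$ on $[0,\tau)$, neither depending on $f$,
such that almost surely $y_0=\Ler\yin$,
\[
y-e^{t\Delta}\Ler\yin\in C([0,\tau);\C^{-z}),\qquad\text{and}\qquad
\lim_{t\uparrow\tau}\nm{y_t}_{-z}=\infty\ \text{ if }\tau<\infty .
\]
The times $\tau_L\triangleq\inf\{t:\nm{y_t}_{-z}\ge L\}\wedge L$ increase to
$\tau$, and for every $L>0$,
\begin{equation}\label{conv}
\sup_{t\in[0,\tau_L]}\nm{y^\epsilon_t-y_t}_{-z}\to0
\quad\text{in probability as }\epsilon\to0 .
\end{equation}
The supremum is understood to be infinite if $T^\epsilon\le\tau_L$.
\end{theorem}

\begin{remark}
The conditions $\delta_0\in(0,\frac12)$, $z\in(\frac12,\frac12+\delta_0)$ of
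\cite{Y23} give the same range of $z$. The process $y$ is continuous in
$\C^{-z}$ on $(0,\tau)$. At $t=0$ it is continuous as a distribution, and it is
continuous in norm if $\Ler\yin$ lies in the closure of the smooth functions.
For other data not even $y^\epsilon$ is norm continuous at $0$, so this is how
the assertion $y\in C([0,\tau);\C^{-z})$ of \cite{Y23} must be read.

The choice $\Sigma=I$ gives independent noises. The covariances used in
\cite[Section 3]{Y23} correspond to $\xi^u=\xi^b$. In that case the fields
$Y,V,Z,R$ in \eqref{objects} vanish, and Sections \ref{g3} and \ref{g4} can be
skipped.
\end{remark}

\begin{remark}
The paracontrolled proofs in \cite{Y23,ZZ15} commute paraproducts with the
resonant product, the Leray projection and the heat operator. They then expand
each stochastic term in Wiener chaos, up to order four, and estimate every
contraction together with its time increments. In \cite{Y23} some of these terms
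must also be renormalized in pairs. Two observations replace these steps.
\begin{itemize}
\item Iterating the equation once produces a time integral of the operator
$A_{t,s}$ in \eqref{defA}. Lemma \ref{prod} bounds it by $(t-s)^{-1-\kappa}$ for
every $\kappa>0$. Interpolation with a crude bound on its matrix entries makes
it integrable (Lemma \ref{interp}). This removes the commutators and all need
for time regularity.
\item The quartic terms miss integrability by the same small margin, so a crude
variance bound is enough for them too. It follows from the Poincar\'e
inequality, because the only delicate part of their derivative with respect to
the noise is again $A_{t,s}$. This removes the chaos expansions.
\end{itemize}
The divergent expectations are constant in space. The divergence in \eqref{mhd}
annihilates them, and we never compute them.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The expansion $X+Y+Z$ below is that of
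\cite{ZZ15,Y23}, and the splitting of the remainder into two unknowns is the
form of the paracontrolled ansatz due to Mourrat and Weber \cite{MW17}.
Including a random operator in the data, in place of commutators, is an idea of
Gubinelli, Koch and Oh \cite{GKO24} for wave equations, with a precursor in
\cite{GP17}. The parity cancellation in Lemma \ref{entries} is used in
\cite{GP17,ZZ15,Y23}. Estimating stochastic terms through their derivative with
respect to the noise, measured in $L^2$-based spaces, is the method of Linares,
Otto, Tempelmayr and Tsatsoulis \cite{LOTT24} and of Hairer and Steele
\cite{HS24}; see also \cite{FG19,BB23}. Interpolating a small loss against a
crude gain is a familiar device in harmonic analysis. What is new, to our
knowledge, is its use in the variable $t-s$. It lets one elementary operator
bound serve both the fixed point and the Poincar\'e inequality, with no
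reconstruction theorem.
\end{remark}

The standard facts that we use are collected in the Appendix.

\section{Proof of Theorem \ref{main}: Fixed Point Procedure}

\subsection{Decomposition of the solution}\label{sec:dec}

For $a,a'\in\mathbb C^6$ write $aa'\triangleq\frac12(a\otimes a'+a'\otimes a)$.
All products and paraproducts of vector fields refer to this commutative
product. The nonlinearity in \eqref{mhd} is then $m(D)(y^2)$, where the matrix
symbol $m$ is
\begin{equation}\label{symbol}
\text{smooth on }\mathbb R^3\setminus\{0\},\ \text{ odd, homogeneous of degree one, and }
m(0)=0 .
\end{equation}
Nothing else about the nonlinearity will be used. Set
\[
P_r\triangleq e^{r\Delta},\qquad G_r\triangleq m(D)P_r,\qquad
(K_{t_0}\phi)_t\triangleq\int_{t_0}^tG_{t-s}\phi_s\,ds,\qquad K\triangleq K_0 .
\]
Let $\Pi\phi\triangleq\phi-\hat\phi(0)$, so that $G_r\Pi=G_r$.

Fix $\epsilon>0$, which we usually drop from the notation, and let
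$X_t\triangleq\int_0^tP_{t-s}\Ler\xi^\epsilon_s\,ds$. This is a continuous
process with finitely many Fourier modes. A classical solution starting from
$y_*$ at time $t_0$ is a solution of
\begin{equation}\label{mild}
y_t-X_t=P_{t-t_0}(y_*-X_{t_0})+K_{t_0}(y^2)_t
\end{equation}
that is continuous in $L^\infty$ for $t>t_0$ and satisfies
$\nm{y_t}_{L^\infty}\lesssim(t-t_0)^{-\nu}$ near $t_0$ for some $\nu<\frac12$.
Such solutions are smooth in space for $t>t_0$. They are unique by the usual
short-time contraction estimate, since \eqref{heat} gives
$\nm{G_r}_{L^\infty\to L^\infty}\lesssim r^{-1/2-\kappa}$ for every $\kappa>0$.
The approximate solutions of \cite{Y23} are of this kind, with
$\nu=\frac12(\frac12-\delta_0+z)$.

Define the fields
\begin{equation}\label{objects}
W\triangleq\Pi(X^2),\quad Y\triangleq KW,\quad V\triangleq YX,\quad
Z\triangleq2KV,\quad R\triangleq\Pi(Y^2+2Z\succeq X),
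\end{equation}
and, for $s<t$, the linear operator
\begin{equation}\label{defA}
A_{t,s}\phi\triangleq\big(G_{t-s}(\phi\prec X_s)\big)\succeq X_t .
\end{equation}
We look for $y=X+Y+v$ with $v=Z+v^\flat+v^\sharp$, where
\begin{equation}\label{system}
\begin{aligned}
v^\flat&=2K_{t_0}(v\prec X),\qquad
v^\sharp=P_{\cdot-t_0}\big(y_*-(X+Y+Z)_{t_0}\big)+K_{t_0}\Phi,\\
\Phi_t&\triangleq R_t+4\int_{t_0}^tA_{t,s}v_s\,ds
+2v^\sharp_t\succeq X_t+2v_tY_t+v_t^2 .
\end{aligned}
\end{equation}
A solution of \eqref{system} gives a solution of \eqref{mild}. Indeed,
\[
y^2=X^2+2V+2v\prec X+\big[Y^2+2v\succeq X+2vY+v^2\big].
\]
The first equation in \eqref{system} gives
$v^\flat_t\succeq X_t=2\int_{t_0}^tA_{t,s}v_s\,ds$, so the bracket differs from
$\Phi$ by a function of time alone. Applying $K_{t_0}$ to the four terms yields
the Duhamel integrals of $Y$, $Z$, $v^\flat$ and $v^\sharp$, respectively.

\subsection{Construction of the solution}

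We now regard $\Xi\triangleq(X,Y,Z,R,A)$ as arbitrary deterministic data, with
$X,Y,Z$ continuous in time. Let $c_0\in(0,1)$, to be chosen in Proposition
\ref{stoch}, and put
\[
\alpha\triangleq\tfrac14\min\{1-z,\,z-\tfrac12\},\qquad
1/p_0\triangleq\tfrac14\min\{\alpha,c_0\}.
\]
We measure the data by
\begin{gather*}
\nm\Xi_T\triangleq\sup_{t\le T}\big(\nm{X_t}_{-\frac12-\alpha}
+\nm{Y_t}_{-\frac\alpha2}+\nm{Z_t}_\alpha\big)
+\nm R_{L^{p_0}([0,T];\C^{-\alpha})}+\nm a_{L^{p_0}([0,T])},\\
a(t)\triangleq\Big(\int_0^t\big[(t-s)^{1-c_0}
\nm{A_{t,s}}_{\C^\alpha\to\C^{-\alpha}}\big]^{p_0}ds\Big)^{1/p_0}.
\end{gather*}

\begin{proposition}\label{local}
For every $N\ge1$ there is $\delta\in(0,1]$ with the following property. If
$t_0\ge0$, $\nm{y_*}_{-z}\le N$ and $\nm\Xi_{t_0+1}\le N$, then Picard iteration
gives a solution of \eqref{system} on $I=[t_0,t_0+\delta]$. The function
$y=X+Y+v$ satisfies $y-P_{\cdot-t_0}y_*\in C(I;\C^{-z})$. For two such sets of
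data,
\[
\sup_{t\in I}\nm{y_t-y'_t}_{-z}\lesssim_N\nm{y_*-y_*'}_{-z}+\nm{\Xi-\Xi'}_{t_0+1}.
\]
If $\Xi=\Xi^\epsilon$ comes from $\xi^\epsilon$, then $y$ is the classical
solution of \eqref{mild}.
\end{proposition}

\begin{proof}
We measure time from $t_0$. Let $E_\gamma$ be the Banach space of continuous
$\phi:(0,\delta]\to\C^\gamma$ with finite norm
\[
\sup_{-z\le\beta\le\gamma}\ \sup_{0<t\le\delta}t^{\frac{z+\beta}2}\nm{\phi_t}_\beta .
\]
We solve for $(v^\flat,v^\sharp)\in E_\alpha\times E_z$. By \eqref{heat}, the
heat flow term in \eqref{system} has norm at most $CN$ in $E_z$. We work in the
ball of radius $CN+1$, and constants may depend on $N$. In this ball
$\nm{v_t}_\alpha\lesssim t^{-(z+\alpha)/2}$ and
$\nm{v^\sharp_t}_z\lesssim t^{-z}$.

By H\"older's inequality,
\begin{equation}\label{beta}
\int_0^t(t-s)^{-\mu}s^{-\nu}g(s)\,ds\lesssim
t^{1-\frac1{p_0}-\mu-\nu}\nm g_{L^{p_0}([0,t])},
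\qquad0\le\mu,\nu<1-\tfrac1{p_0}.
\end{equation}
With $\mu=1-c_0$, this bounds the term of $\Phi_t$ containing $A$ by a multiple
of $a(t)t^{-(z+\alpha)/2}$ in $\C^{-\alpha}$. We bound $v^2$ in $L^\infty$.
Lemma \ref{prod} handles the other products, because $z>\frac12+\alpha$. Thus
\begin{equation}\label{rhs}
\nm{v_t\prec X_t}_{-z}\lesssim t^{-\frac{z+\alpha}2},\qquad
\nm{\Phi_t}_{-\alpha}\lesssim\big(1+\nm{R_t}_{-\alpha}+a(t)\big)t^{-z-\alpha}.
\end{equation}
If $\nm{\phi_s}_{-\sigma}\le g(s)s^{-\nu}$, then \eqref{heat} and \eqref{beta}
with $\mu=\frac12(1+\beta+\sigma)$ give
\[
t^{\frac{z+\beta}2}\nm{(K\phi)_t}_\beta\lesssim
t^{\frac{1+z-\sigma}2-\nu-\frac1{p_0}}\nm g_{L^{p_0}} .
\]
We use this with $(\sigma,\nu)=(z,\frac{z+\alpha}2)$ for $-z\le\beta\le\alpha$,
and with $(\sigma,\nu)=(\alpha,z+\alpha)$ for $-z\le\beta\le z$. In both cases
$0\le\mu,\nu\le1-\frac32\alpha$, so \eqref{beta} applies. The power of $t$ on
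the right is at least $\frac12(1-z-3\alpha)-\frac1{p_0}\ge\frac\alpha4$. Hence
the two Duhamel terms in \eqref{system} have norm $\lesssim\delta^{\alpha/4}$ in
$E_\alpha\times E_z$.

Every term in \eqref{system} is linear or bilinear in
$(y_*,\Xi,v^\flat,v^\sharp)$, so the same bounds hold for differences. For
small $\delta=\delta(N)$ we obtain a contraction of the ball, whose fixed point
is Lipschitz in $(y_*,\Xi)$. The Duhamel terms tend to zero in $\C^{-z}$ at the
initial time, and $X+Y+Z$ is continuous in the smaller space
$\C^{-1/2-\alpha}$. This gives the stated continuity. The last assertion follows
from Section \ref{sec:dec}, since $\frac12(z+\alpha)<\frac12$.
\end{proof}

\section{Proof of Theorem \ref{main}: Stochastic Estimates}

\begin{proposition}\label{stoch}
There are $c_0\in(0,1)$, depending only on $\alpha$, and random data $\Xi$, not
depending on $f$, such that $\nm{\Xi^\epsilon-\Xi}_T\to0$ in probability for
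every $T$.
\end{proposition}

Throughout this section $0\le s<t\le T$ and $r\triangleq t-s$. For a random
variable $F$, the notation $F=O(r^\gamma)$ means that
$\nm F_{L^p(\Omega)}\lesssim_{p,T}r^\gamma$ for every $p<\infty$, uniformly in
$\epsilon,s,t$. A field $F$ \emph{converges boundedly} in $\C^\beta$ if
$\nm{F_t}_\beta=O(1)$ and, for each $t$ and $p$, $F_t$ converges in
$L^p(\Omega;\C^\beta)$ as $\epsilon\to0$. Dominated convergence gives two rules.
\begin{enumerate}
\item[(D1)] If $F_{t,s}$ converges in every $L^p(\Omega;\C^\beta)$ for fixed
$s<t$, and $\nm{F_{t,s}}_\beta=O(r^{-1+c})$ with $c>0$, then
$\int_0^tF_{t,s}\,ds$ converges boundedly in $\C^\beta$.
\item[(D2)] If $F$ converges boundedly in $\C^\beta$, then it converges in every
$L^p(\Omega\times[0,T];\C^\beta)$. By \eqref{heat} and H\"older's inequality,
$KF$ then converges in every $L^p(\Omega;C([0,T];\C^\gamma))$ with
$\gamma<\beta+1$, with uniformly bounded moments.
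\end{enumerate}

For a linear operator $U$, let $U(k,l)\triangleq\widehat{Ue_l}(k)$ be its matrix
entries. In Fourier sums we argue componentwise. Each occurrence of $X$ then
stands for one of its six components, and $g_r(n)$ stands for an entry of the
symbol $m(n)e^{-r|n|^2}$ of $G_r$. The following lemma is the main tool.

\begin{lemma}\label{interp}
Let $q\in\{2,\infty\}$ and $c\in(0,1)$. Let $U_{t,s}$ be random linear operators
whose entries are polynomials of degree at most four in the noise. Suppose that
\begin{enumerate}
\item[(i)] $\nm{U_{t,s}}_{L^q\to\C_q^{-\kappa}}=O(r^{-1-2\kappa})$ for every $\kappa>0$;
\item[(ii)] $\nm{U_{t,s}(k,l)}_{L^2(\Omega)}\lesssim r^{-1+c}\jb k\jb l$.
\end{enumerate}
Then $\nm{U_{t,s}}_{\C^\beta_q\to\C_q^{-\beta}}=O(r^{-1+c\beta/20})$ for every
$\beta\in(0,1)$.
\end{lemma}

\begin{proof}
Put $\theta=\beta/10$ and $\kappa=c\theta/4$. Let $a_0$ be the norm in (i), and
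let
\[
a_1\triangleq\sum_{k,l}\jb k^{-5}\jb l^{-5}|U_{t,s}(k,l)| .
\]
By (ii) and \eqref{hyper}, $a_1=O(r^{-1+c})$. Using either the operator norm or
the Fourier series, we get
\begin{align*}
\nm{\Delta_iU_{t,s}\Delta_j\phi}_{L^q}
&\lesssim\min\{2^{\kappa i}a_0,\ 2^{5(i+j)}a_1\}\,\nm{\Delta_j\phi}_{L^q}\\
&\lesssim2^{(\kappa+5\theta)(i+j)}\,2^{-j\beta}\,a_0^{1-\theta}a_1^\theta\,\nm\phi_{\beta,q}.
\end{align*}
Since $\kappa+5\theta<\beta$, summing over $j$ bounds the desired norm by a
multiple of $a_0^{1-\theta}a_1^\theta$. By H\"older's inequality this is
$O(r^{-1-2\kappa+c\theta})=O(r^{-1+c\theta/2})$.
\end{proof}

We also record what we need about $X=X^\epsilon$, allowing $\epsilon=0$. For all
$s,t\le T$, It\^o's isometry gives
$\E[\hat X_s(k)\otimes\hat X_t(l)]=1_{k+l=0}\,\Gamma_{s,t}(k)$, where
\[
\Gamma_{s,t}(k)=f(\epsilon k)^2\,\hat\Ler(k)\Sigma\Sigma^{\top}\hat\Ler(k)
\int_0^{s\wedge t}e^{-(s+t-2\sigma)|k|^2}d\sigma .
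\]
In particular,
\begin{equation}\label{cov}
\Gamma_{s,t}(-k)=\Gamma_{s,t}(k),\qquad|\Gamma_{s,t}(k)|\lesssim\jb k^{-2}.
\end{equation}
A dot denotes the derivative with respect to $\zeta$ in a direction $\eta$ with
$\nm\eta_{L^2([0,T]\times\T^3)}\le1$, as in the Poincar\'e inequality
\eqref{poincare}. Thus
$h_t\triangleq\dot X_t=\int_0^tP_{t-s}\Ler f(\epsilon D)\Sigma\eta_s\,ds$. The
Cauchy--Schwarz inequality in time gives
\begin{equation}\label{h}
\nm{h_t}_{1,2}^2\lesssim\sum_l\jb l^2|\hat h_t(l)|^2\lesssim1,
\qquad\text{hence}\qquad
\Big|\sum_l\lambda(l)\hat h_t(l)\Big|^2\lesssim\sum_l\frac{|\lambda(l)|^2}{\jb l^2}
\end{equation}
for any coefficients $\lambda$. Consider a finite sum
$Q=\sum_n\lambda(n)\hat X_s(n-l)\hat X_t(k-n)$ with deterministic $\lambda$,
where $s=t$ is allowed. Then \eqref{poincare}, \eqref{h} and \eqref{cov} give
\begin{equation}\label{quad}
\E|Q-\E Q|^2\lesssim\sum_n|\lambda(n)|^2\jb{n-l}^{-2}\jb{k-n}^{-2}.
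\end{equation}

We treat the data in four groups.

\subsection{Group 1: the fields $X$, $W$ and $Y$}

For $0<\kappa<1$, the Ornstein--Uhlenbeck modes satisfy
\[
\E|\hat X^0_t(k)-\hat X^0_s(k)|^2\lesssim\min\{r,\jb k^{-2}\}
\le r^\kappa\jb k^{-2+2\kappa}.
\]
For $X^\epsilon-X^{\epsilon'}$ there is an additional factor
$|f(\epsilon k)-f(\epsilon'k)|^2$, which is bounded and tends to zero. By Lemma
\ref{reg} and Kolmogorov's criterion, $X$ is bounded and convergent in
$L^p(\Omega;C([0,T];\C^\beta))$ for all $p<\infty$ and $\beta<-\frac12$.

The coefficients of $W$ are centered, so \eqref{quad} and \eqref{sum} give
\begin{equation}\label{W}
\E|\hat W_t(k)|^2\lesssim\sum_n\jb n^{-2}\jb{k-n}^{-2}\lesssim\jb k^{-1}.
\end{equation}
For $W^\epsilon-W^{\epsilon'}$, apply \eqref{quad} to $X^0$ with
$\lambda(n)=f(\epsilon n)f(\epsilon(k-n))-f(\epsilon'n)f(\epsilon'(k-n))$. This
is again bounded and tends to zero. By dominated convergence and Lemma
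\ref{reg}, $W$ converges boundedly in $\C^\beta$ for all $\beta<-1$. By (D2),
$Y$ is bounded and convergent in $L^p(\Omega;C([0,T];\C^\beta))$ for all
$\beta<0$.

These comparisons also apply to two different cut-offs, so the limits do not
depend on $f$. All later limits are determined by these.

\subsection{Group 2: the operator $A$}

We first compute with full products. Let
$M_{t,s}\phi\triangleq G_r(\phi X_s)\,X_t$, so that
\[
M_{t,s}(k,l)=\sum_ng_r(n)\hat X_s(n-l)\hat X_t(k-n).
\]
For $0<\kappa<\frac12$ and $n\in\mathbb R^3\setminus\{0\}$, \eqref{symbol} gives
\begin{equation}\label{g}
|g_r(n)|+|n||\nabla g_r(n)|\lesssim|n|(1+r|n|^2)e^{-r|n|^2}
\lesssim r^{-1+\kappa}|n|^{-1+2\kappa}.
\end{equation}
Since $g_r(0)=0$, we have $|g_r(n)|\lesssim r^{-1+\kappa}\jb n^{-1+2\kappa}$ on
$\mathbb Z^3$.

\begin{lemma}\label{entries}
For $0<\kappa<\frac12$,
\[
\E|M_{t,s}(k,l)|^2\lesssim r^{-2+2\kappa}\Big(1_{k=l}\jb l^{4\kappa}
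+\sum_n\jb n^{-2+4\kappa}\jb{n-l}^{-2}\jb{k-n}^{-2}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{quad} and \eqref{g}, the second term bounds the variance. The mean
vanishes unless $k=l$. As $\Gamma_{s,t}$ is even and $g_r$ is odd,
\[
\E M_{t,s}(l,l)=\sum_n\Gamma_{s,t}(n)g_r(n+l)
=\frac12\sum_n\Gamma_{s,t}(n)\big(g_r(n+l)-g_r(n-l)\big).
\]
For $|n|\le2|l|$ we bound the two terms separately, using
$\jb n^{-2}\jb{n\pm l}^{-1+2\kappa}\le\jb n^{-3+2\kappa}+\jb{n\pm l}^{-3+2\kappa}$.
For $|n|>2|l|$ we use the gradient bound in \eqref{g}. This gives
\[
|\E M_{t,s}(l,l)|\lesssim r^{-1+\kappa}\Big(\sum_{|n|\le3|l|}\jb n^{-3+2\kappa}
+|l|\sum_{|n|>2|l|}|n|^{-4+2\kappa}\Big)\lesssim r^{-1+\kappa}\jb l^{2\kappa}.
\qedhere
\]
\end{proof}

We now check the hypotheses of Lemma \ref{interp} for $A$. By Lemma \ref{prod}
and \eqref{heat},
\begin{equation}\label{Atriv}
\begin{aligned}
\nm{A_{t,s}\phi}_{L^q}
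&\lesssim\nm{G_r(\phi\prec X_s)}_{\frac12+2\kappa,q}\nm{X_t}_{-\frac12-\kappa}\\
&\lesssim r^{-1-\frac32\kappa}\nm{X_s}_{-\frac12-\kappa}\nm{X_t}_{-\frac12-\kappa}\nm\phi_{L^q},
\end{aligned}
\end{equation}
which gives (i).

For (ii) there is room to spare, and we use fixed numerical exponents. Here and
in Section \ref{g4} we apply \eqref{heat} in the form
\begin{equation}\label{gain}
\nm{G_r\phi}_{\beta+0.9,\,q}\lesssim r^{-0.95}\nm\phi_{\beta,q}.
\end{equation}
We have
\[
M_{t,s}\phi-A_{t,s}\phi=G_r(\phi X_s)\prec X_t+G_r(\phi\succeq X_s)\succeq X_t .
\]
Apply \eqref{gain} to $\phi X_s\in\C^{-0.6}$ and to
$\phi\succeq X_s\in L^\infty$. With Lemma \ref{prod} this gives
\[
\nm{M_{t,s}\phi-A_{t,s}\phi}_{-0.6}\lesssim
r^{-0.95}\nm{X_s}_{-0.6}\nm{X_t}_{-0.6}\nm\phi_1 .
\]
Take $\phi=e_l$, for which $\nm{e_l}_1\lesssim\jb l$, and use \eqref{coef}. It
follows that $M-A$ satisfies (ii) with $c=0.05$. So does $M$, by Lemma
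\ref{entries} with $\kappa=\frac14$ and \eqref{sum}. Lemma \ref{interp} now
yields
\begin{equation}\label{A}
\nm{A_{t,s}}_{\C_q^\beta\to\C_q^{-\beta}}=O(r^{-1+\beta/400}),
\qquad\beta\in(0,1),\quad q\in\{2,\infty\}.
\end{equation}

Choose $c_0\triangleq\alpha/400$. For fixed $s<t$ the operator $A_{t,s}$ is
bilinear in $X$. By \eqref{Atriv} and Group 1, it converges in every
$L^p(\Omega)$ as an operator from $\C^\alpha$ to $\C^{-\alpha}$. By \eqref{A} and
dominated convergence in $(s,t)$, it converges in the norm required for
$\nm\cdot_T$.

\subsection{Group 3: the cubic terms $V$ and $Z$}\label{g3}

Write $V_t=\int_0^tV_{t,s}\,ds$ with $V_{t,s}\triangleq G_r(W_s)X_t$. This field
is odd in the noise, hence centered, and
\[
\dot V_{t,s}=G_r(W_s)h_t+2M_{t,s}h_s .
\]
Let $0<\kappa<\frac12$. We use \eqref{poincare} and \eqref{h}, and then
\eqref{W}, \eqref{g}, Lemma \ref{entries} and \eqref{sum}:
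\begin{align*}
\E|\hat V_{t,s}(k)|^2
&\lesssim\sum_n|g_r(n)|^2\,\E|\hat W_s(n)|^2\jb{k-n}^{-2}
+\sum_l\jb l^{-2}\,\E|M_{t,s}(k,l)|^2\\
&\lesssim r^{-2+2\kappa}\Big(\sum_n\jb n^{-3+4\kappa}\jb{k-n}^{-2}+\jb k^{-2+4\kappa}\Big)
\lesssim r^{-2+2\kappa}\jb k^{-2+4\kappa}.
\end{align*}
By Lemma \ref{reg}, $\nm{V_{t,s}}_{-\frac12-3\kappa}=O(r^{-1+\kappa})$. For fixed
$s<t$ the operator $G_r$ is smoothing, so $V_{t,s}$ converges by Group 1 and
Lemma \ref{prod}. By (D1), $V$ converges boundedly in $\C^\beta$ for all
$\beta<-\frac12$. By (D2), $Z$ converges in every
$L^p(\Omega;C([0,T];\C^\alpha))$.

\subsection{Group 4: the quartic term $R$}\label{g4}

Write $R_t=\int_0^tR_{t,s}\,ds$ with
\[
R_{t,s}\triangleq\Pi\big(G_r(W_s)Y_t+4\,G_r(V_s)\succeq X_t\big).
\]
We apply Lemma \ref{interp}, with $q=\infty$, to the operator
$\phi\mapsto\hat\phi(0)R_{t,s}$ on scalar functions. Hypothesis (i) follows from
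Groups 1 and 3, since Lemma \ref{prod} and \eqref{heat} give
\begin{equation}\label{Rtriv}
\nm{R_{t,s}}_{-\kappa}\lesssim r^{-1-\frac32\kappa}
\big(\nm{W_s}_{-1-\kappa}\nm{Y_t}_{-\kappa}
+\nm{V_s}_{-\frac12-\kappa}\nm{X_t}_{-\frac12-\kappa}\big).
\end{equation}
The law of $R_{t,s}$ is translation invariant and its zero mode has been
removed, so all its Fourier coefficients are centered. By \eqref{poincare} and
\eqref{coef}, hypothesis (ii) therefore follows from
\begin{equation}\label{Rdot}
\sup_\eta\nm{\dot R_{t,s}}_{-0.2,\,2}=O(r^{-1+c})\quad\text{for some }c>0 .
\end{equation}

We prove \eqref{Rdot} from Lemma \ref{prod}, \eqref{gain}, and \eqref{A} with
$q=2$, $\beta=0.2$. Every norm below includes the supremum over $\eta$. We
already know that
\[
\nm{h_t}_{1,2}+\nm{X_t}_{-0.6}+\nm{W_t}_{-1.1}+\nm{Y_t}_{-0.2}+\nm{V_t}_{-0.6}=O(1).
\]
Since $\dot W=2\Pi(hX)$ and $\dot Y=2K(hX)$, we have
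\[
\nm{\dot W_t}_{-0.6,\,2}+\nm{\dot Y_t}_{0.3,\,2}=O(1).
\]
Next, $\dot V=\dot Y\prec X+\rho$ with $\rho\triangleq hY+\dot Y\succeq X$.
Splitting $hX=h\prec X+h\succeq X$ inside $\dot Y$ gives
\[
\rho_t=h_tY_t+2\int_0^tA_{t,s}h_s\,ds+2K(h\succeq X)_t\succeq X_t .
\]
Each term is $O(1)$ in $\C_2^{-0.2}$. For the first this is Lemma
\ref{prod}(3), and for the second it is \eqref{A}. For the third,
$h\succeq X$ is $O(1)$ in $L^2$, so $K(h\succeq X)$ is $O(1)$ in $\C_2^{0.7}$
and Lemma \ref{prod}(2) applies. Finally,
\[
\dot R_{t,s}=\Pi\Big(4A_{t,s}\dot Y_s+G_r(\dot W_s)Y_t+\dot Y_t\,G_r(W_s)
+4\,G_r(\rho_s)\succeq X_t+4\,G_r(V_s)\succeq h_t\Big).
\]
The first term satisfies \eqref{Rdot} by \eqref{A}. The other four are
$O(r^{-0.95})$ in $\C_2^{-0.2}$ by Lemma \ref{prod}, because \eqref{gain} gives
\[
\nm{G_r\dot W_s}_{0.3,\,2}+\nm{G_rW_s}_{-0.2}+\nm{G_r\rho_s}_{0.7,\,2}
+\nm{G_rV_s}_{0.3}=O(r^{-0.95}).
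\]
This proves \eqref{Rdot}.

Lemma \ref{interp}, with the operator evaluated at $\phi=1$, now gives
$\nm{R_{t,s}}_{-\alpha}=O(r^{-1+c'})$ for some $c'>0$. For fixed $s<t$,
$R_{t,s}$ converges by bilinearity and \eqref{Rtriv}. By (D1) and (D2), $R$
converges in $L^{p_0}(\Omega\times[0,T];\C^{-\alpha})$. All five components of
$\Xi^\epsilon$ have now been treated, and Proposition \ref{stoch} is proved.
\qed

\section{Conclusion of the proof of Theorem \ref{main}}

Call a sequence $\epsilon_n\to0$ \emph{admissible} if, almost surely,
$\nm{\Xi^{\epsilon_n}-\Xi}_T\to0$ for every $T$. By Proposition \ref{stoch} and a
diagonal argument, every sequence tending to zero has an admissible
subsequence.

Fix an admissible sequence and a sample point at which the data converge. Let
$\tau$ be the supremum of all $T$ such that $T^{\epsilon_n}>T$ for large $n$ and
$y^{\epsilon_n}$ converges in $\C^{-z}$ uniformly on $[0,T]$. Let $y$ be the
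limit on $[0,\tau)$. Proposition \ref{local} with $t_0=0$ shows that $\tau>0$.
The function $y-P_t\Ler\yin$ is continuous on $[0,\tau)$, being a locally
uniform limit of continuous functions.

Suppose that $\tau<\infty$ and $\liminf_{t\uparrow\tau}\nm{y_t}_{-z}<\infty$.
Choose $N\ge1$ larger than this lower limit and than
$\sup_n\nm{\Xi^{\epsilon_n}}_{\tau+1}$, and let $\delta=\delta(N)$. There is
$t_0<\tau$ with $t_0+\delta>\tau$ and $\nm{y_{t_0}}_{-z}<N$. For large $n$,
Proposition \ref{local} applies to $(y^{\epsilon_n}_{t_0},\Xi^{\epsilon_n})$. It
shows that the $y^{\epsilon_n}$ exist and form a uniformly Cauchy sequence on
$[t_0,t_0+\delta]$. This contradicts the definition of $\tau$. Hence
$\nm{y_t}_{-z}\to\infty$ as $t\uparrow\tau$ whenever $\tau<\infty$. In
particular $\tau_L<\tau$. Moreover $\tau_L\uparrow\tau$, because $y$ is bounded
on compact subintervals of $[0,\tau)$.

The pair $(y,\tau)$ does not depend on the admissible sequence or on $f$. To see
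this, interlace two sequences, with limits $(y,\tau)$ and $(y',\tau')$. The
interlaced data still converge to $\Xi$, so the argument above gives a third
pair $(y'',\tau'')$. It satisfies $\tau''\le\tau\wedge\tau'$ and $y=y'=y''$ on
$[0,\tau'')$. Since $y''$ explodes at $\tau''$ if $\tau''<\infty$, we must have
$\tau=\tau'=\tau''$.

Thus every sequence tending to zero has a subsequence along which the supremum
in \eqref{conv} tends to zero almost surely. This proves \eqref{conv} and
Theorem \ref{main}. \qed

\medskip
The Lipschitz bound in Proposition \ref{local} also identifies the limit. On a
short interval after any $t_0<\tau$, $y$ is given by the solution of
\eqref{system} with data $(y_{t_0},\Xi)$.

\section{Appendix}

\subsection{Analytic preliminaries}

Let $q\in\{2,\infty\}$. For $j\ge0$ and a constant $c>0$,
\[
\nm{m(D)\Delta_j\phi}_{L^q}\lesssim2^j\nm{\Delta_j\phi}_{L^q},\qquad
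\nm{P_r\Delta_j\phi}_{L^q}\lesssim e^{-cr4^j}\nm{\Delta_j\phi}_{L^q}.
\]
These are \cite[Lemmas 2.2 and 2.4]{BCD11}, which pass to the torus by
periodizing the kernels. The block $j=-1$ contains finitely many modes.
Consequently, for $0<r\le T$,
\begin{equation}\label{heat}
\begin{aligned}
\nm{P_r\phi}_{\gamma,q}&\lesssim r^{-\frac{\gamma-\beta}2}\nm\phi_{\beta,q}
&&(\gamma\ge\beta),\\
\nm{G_r\phi}_{\gamma,q}&\lesssim r^{-\frac{1+\gamma-\beta}2}\nm\phi_{\beta,q}
&&(\gamma\ge\beta-1),
\end{aligned}
\end{equation}
uniformly for $\beta,\gamma$ in bounded sets.

For $\mu,\nu\in(0,3)$ with $\mu+\nu>3$,
\begin{equation}\label{sum}
\sum_{n\in\mathbb Z^3}\jb n^{-\mu}\jb{k-n}^{-\nu}\lesssim\jb k^{3-\mu-\nu}.
\end{equation}
Indeed, the region $|n|\le|k|/2$ contributes
$\lesssim\jb k^{-\nu}\jb k^{3-\mu}$, and the region $|k-n|\le|k|/2$ is
symmetric. Elsewhere $\jb{k-n}$ is comparable to $\jb n$, and the contribution
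is $\lesssim\sum_{|n|>|k|/2}\jb n^{-\mu-\nu}$.

\subsection{Gaussian preliminaries}

Let $F$ be a polynomial of degree at most four in the white noise $\zeta$, with
values in a fixed finite-dimensional space. Gaussian hypercontractivity
\cite[Theorem 5.10]{J97} and the Gaussian Poincar\'e inequality
\cite[Section 5.5]{B98} state that
\begin{gather}
\nm F_{L^p(\Omega)}\lesssim_p\nm F_{L^2(\Omega)}\qquad(p<\infty),\label{hyper}\\
\E|F-\E F|^2\lesssim\E\sup_{\nm\eta_{L^2}\le1}|\dot F|^2,\qquad
\dot F\triangleq\frac d{d\lambda}\Big|_{\lambda=0}F(\zeta+\lambda\eta).
\label{poincare}
\end{gather}
We apply them only to continuous polynomials in finitely many of the processes
$\hat X^0(k)$, for which $\dot F$ is given by the Leibniz rule. The following
consequence of \eqref{hyper} is well known; compare \cite{MWX17}.

\begin{lemma}\label{reg}
Let $F$ be a random trigonometric polynomial with translation invariant law,
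whose coefficients are polynomials of degree at most four in $\zeta$. For
$\beta<\gamma$ and $p<\infty$,
\[
\nm F_{L^p(\Omega;\C^\beta)}\lesssim_{\beta,\gamma,p}
\Big(\sum_k\jb k^{2\gamma}\,\E|\hat F(k)|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Call the right side $S$. By translation invariance and Parseval's identity,
$\E|\Delta_jF(x)|^2=\E\nm{\Delta_jF}_{L^2}^2\lesssim2^{-2j\gamma}S^2$. We may
assume that $3/p<\gamma-\beta$. Bernstein's inequality
$\nm{\Delta_jF}_{L^\infty}\lesssim2^{3j/p}\nm{\Delta_jF}_{L^p}$ and
\eqref{hyper} give
\[
\E\nm F_\beta^p\lesssim\sum_j2^{j(\beta p+3)}\,\E\nm{\Delta_jF}_{L^p}^p
\lesssim S^p\sum_j2^{j(\beta p+3-\gamma p)}\lesssim S^p.\qedhere
\]
\end{proof}

\end{document}
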